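\documentclass[aps,twocolumn,showpacs,amsmath]{revtex4}
\usepackage{amssymb}

\begin{document}

\title{Spectrum and Threshold of the Resonant Photon Production by a Damped Superconducting Field in Neutron Stars}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Photon production by a damped Ginzburg-Landau field in a neutron star is treated analytically, keeping the full nonlinearity of the order parameter. For weak coupling $\epsilon$ and weak friction $\gamma$ the spectrum is obtained in closed form, with all resonant bands included. It is controlled by $\epsilon^2/\gamma$, and not by the ratio $\epsilon/\gamma$ of the Mathieu approximation. For arbitrary coupling the growth exponent of the energy density is found, together with all the couplings at which it vanishes.
\end{abstract}

\pacs{97.60.Jd, 26.60.-c}

\maketitle

\section{Introduction}

A boson field with an oscillating mass has bands of momenta in which its fluctuations grow exponentially. This parametric resonance entered cosmology as a way of reheating the universe \cite{traschen}, and most of its analytical theory was developed there.

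Undamped oscillations in a quartic potential lead to the Lam\'e equation, whose Floquet exponents are known explicitly for integer index \cite{greene,finkel}. When the redshift carries a mode across a narrow band, the total exponent is quadratic in the coupling \cite{shtanov}. Koutvitsky and Maslov \cite{koutvitsky} constructed asymptotic expansions for Hill and Lam\'e equations with a slowly varying amplitude and compared them with numerical solutions. Gauge fields and plasma effects were considered by Finelli and Gruppuso \cite{finelli}.

For neutron stars, Garc\'{\i}a-Bellido and Kusenko \cite{garcia} studied the photons produced by a relaxing proton condensate. They replaced the order parameter by a damped sinusoid of fixed frequency, which gives a Mathieu equation. Campos and Maia \cite{maia} considered a pion condensate with nonlinear but undamped oscillations. Campos \cite{campos} included both friction and nonlinearity for a superconducting pion field. He concluded, from a numerical study, that the production is efficient in the first band and that the spectrum resembles that of a black body. No analytical spectrum or efficiency criterion seems to be available for this last model.

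Both are derived here. The essential point is that the frequency of the order parameter drifts while its amplitude decays, so that each mode is swept through several bands. The main results are the closed-form spectrum (\ref{spectrum})--(\ref{limit}) and the bound (\ref{uniform}), which holds for any ratio between a small coupling and a small friction. Ref.~\cite{campos} describes the growth by a constant Floquet exponent and keeps only the first band. Neither approximation is made here, and no random phases are assumed.

Section II describes the damped motion of the order parameter.

Section III introduces the photon modes and bounds their occupation numbers for any friction and coupling.

Section IV derives the threshold and the spectrum at weak coupling.

Section V treats weak friction at arbitrary coupling.

Section VI discusses the consequences for the star.

\section{The Order Parameter}

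The homogeneous order parameter of \cite{campos} obeys, in natural units,
\[
\ddot\phi+\Gamma\dot\phi+2\rho\,\phi(\phi^2-\phi_0^2)=0,
\]
where $\Gamma>0$ is the friction, $\rho$ the quartic coefficient and $\phi_0$ the equilibrium value. The frequency of small undamped oscillations, $M=2\sqrt\rho\,\phi_0$, is taken as the unit of energy. With $f=\phi/\phi_0$ and $\gamma=\Gamma/M$,
\begin{equation}
\ddot f+\gamma\dot f+\tfrac12f(f^2-1)=0. \label{duffing}
\end{equation}
The field is held at $f=\sqrt{1-a_0}$ for $t<0$ and is released from rest at $t=0$. The number $a_0\in(0,1)$ need not be small.

Define an amplitude $a$ and a phase $\vartheta$ by
\[
y\equiv f^2-1=-a\cos\vartheta,\qquad 2\dot f=a\sin\vartheta .
\]
The energy is $a^2/8$, and (\ref{duffing}) becomes exactly
\begin{equation}
\dot a=-\gamma a\sin^2\vartheta,\qquad
\dot\vartheta=f-\gamma\sin\vartheta\cos\vartheta . \label{polar}
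\end{equation}
Thus $a$ decreases, $f\ge\sqrt{1-a_0}$, and $f$ tends exponentially to the stable equilibrium $f=1$.

For $\gamma=0$ the amplitude is constant and
\begin{equation}
f^2=(1+a)\,{\rm dn}^2\!\left(K+\tfrac12\sqrt{1+a}\;t\right). \label{dn}
\end{equation}
The squared modulus is $2a/(1+a)$, and $K$, $K'$ are the complete elliptic integrals. The function (\ref{dn}) has periods $T$ and $i\tilde T$, with
\begin{equation}
T(a)=\frac{4K}{\sqrt{1+a}},\qquad \tilde T(a)=\frac{4K'}{\sqrt{1+a}}\ge\sqrt2\,\pi . \label{periods}
\end{equation}
Its Fourier series (Eq.~22.11.13 of \cite{dlmf}) gives, for $j\ge1$,
\begin{equation}
\left|\int_0^Ty\,e^{-2\pi ijt/T}dt\right|=\frac{8\pi^2j}{T\sinh(j\pi\tilde T/T)}. \label{fourier}
\end{equation}

By (\ref{polar}) the period is also
\[
T=\int_0^{2\pi}\!\frac{d\vartheta}{\sqrt{1-a\cos\vartheta}}=2\pi\left(1+\tfrac{3}{16}a^2+\dots\right).
\]
This is an even series with positive coefficients, so $T'\equiv dT/da\ge3\pi a/4$. The action $I=\oint\dot f\,df$ has the period as its derivative with respect to the energy. Hence
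\begin{equation}
I(a)=\frac14\int_0^a sT(s)\,ds\ \ge\ \frac{\pi a^2}{4}. \label{action}
\end{equation}

For small $\gamma$ one has $\dot\vartheta>0$, and the motion splits into cycles $2\pi l\le\vartheta\le2\pi(l+1)$. Integrating (\ref{polar}) over a cycle, the initial amplitudes $a_l$ satisfy
\begin{equation}
a_{l+1}=a_l-\frac{4\gamma I(a_l)}{a_l}+O(\gamma^2a_l). \label{map}
\end{equation}
Two consequences will be used. For any interval $J$ of amplitudes,
\begin{equation}
\sum_{a_l\in J}a_l\le C\left(1+|J|/\gamma\right), \label{count}
\end{equation}
and, if $J$ stays away from zero and $h$ is continuous,
\begin{equation}
\lim_{\gamma\to0}\gamma\sum_{a_l\in J}T(a_l)h(a_l)=\int_Jh\,d\ln I . \label{riemann}
\end{equation}
Here and below, $C$ and $c$ denote positive constants independent of $\gamma$, which may change from line to line.

\section{Lagrangean Formalism}

The electromagnetic part of the model is
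\[
\mathcal L=-\tfrac14F_{\mu\nu}F^{\mu\nu}+\left(e^2\phi^2+\tfrac12\omega_p^2\right)A_\mu A^\mu ,
\]
where a plasma frequency $\omega_p\ge0$ has been allowed for. A transverse mode of momentum $k$ obeys
\begin{equation}
\ddot\chi+W^2\chi=0,\qquad W^2=k^2+\omega_p^2+\epsilon f^2, \label{mode}
\end{equation}
with $\epsilon=e^2/(2\rho)$. For $\omega_p=0$ this is the mode equation of \cite{campos}. It is convenient to write
\[
W^2=\omega^2(1+\eta y),\quad \omega^2=k^2+\omega_p^2+\epsilon,\quad \eta=\frac{\epsilon}{\omega^2}\le1 .
\]
The modes start in the vacuum, and $n_k$ is their occupation number at $t=\infty$. As in \cite{garcia,campos}, the energy density per polarization is defined with a fixed cutoff,
\begin{equation}
\rho_{\rm ph}=\frac1{2\pi^2}\int_0^{k_c}\omega\,n_k\,k^2dk . \label{rho}
\end{equation}

One has $n_k=\sinh^2r_k$, where $e^{2r_k}$ is the largest factor by which $\mathcal J=W\chi^2+\dot\chi^2/W$ can grow for a real solution. Equation (\ref{mode}) gives $|\dot{\mathcal J}|\le|\dot W/W|\mathcal J$, and hence the known inequality $r_k\le\frac12\int|d\ln W|$ \cite{visser}. Its right side can be estimated for the exact damped motion.

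Let $y_0=a_0,y_1,y_2,\dots$ be the values of $|y|$ at the successive turning points, a finite sequence if the motion is overdamped. Between the turning points $j$ and $j+1$ the field covers the whole range of the undamped orbit of amplitude $y_{j+1}$, and does so with a larger speed. The energy lost is therefore
\[
\frac{y_j^2-y_{j+1}^2}{8}=\gamma\!\int\!|\dot f|\,|df|\ge\frac\gamma2I(y_{j+1})\ge\frac{\pi\gamma}{8}y_{j+1}^2 .
\]
So $y_j\le a_0e^{-j\ell/2}$, with $\ell=\ln(1+\pi\gamma)$.

The total variation of $\ln W$ is its net increase plus twice the sum of its decreases. Each decrease starts at $y=y_j$, with $j$ odd, and ends at $y\ge-y_j$. Thus
\[
r_k\le-\tfrac14\ln(1-\eta a_0)+\sum_{j\ \rm odd}{\rm artanh}(\eta a_0e^{-j\ell/2}).
\]
Expanding the inverse hyperbolic tangent, the last sum equals
\[
\sum_{m\ \rm odd}\frac{(\eta a_0)^m}{2m\sinh(m\ell/2)}\le\frac{\eta a_0}{\ell}\sum_{m\ \rm odd}\frac1{m^2}.
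\]
For every friction, coupling and momentum one then obtains
\begin{equation}
r_k\le-\frac14\ln(1-\eta a_0)+\frac{\pi^2\eta a_0}{8\ln(1+\pi\gamma)}. \label{explicit}
\end{equation}

For small friction the phases must be followed as well. In the variables $\psi_{1,2}=(\omega\chi\pm i\dot\chi)/\sqrt{2\omega}$,
\begin{equation}
\dot\psi=-i\omega\left[\sigma_3+\frac{\eta y}{2}\begin{pmatrix}1&1\\-1&-1\end{pmatrix}\right]\psi . \label{psi}
\end{equation}
The propagator over a cycle of initial amplitude $a$ has the form
\[
A(a)=\begin{pmatrix}ge^{-i\Theta}&\bar b\\ b&ge^{i\Theta}\end{pmatrix},\qquad g=\sqrt{1+|b|^2}.
\]
Taking $\vartheta$ as the independent variable in (\ref{polar}) and (\ref{psi}) shows that $b$ and $\Theta$ are analytic in $a,\gamma,\eta,\omega$, also where these parameters vanish.

Put $A_l=A(a_l)$. Then $\ln\|A\|={\rm arsinh}|b|$, and $r_k$ differs from $\ln\|\cdots A_1A_0\|$ by at most $C\eta$. The difference arises because the initial vacuum has frequency $W(0)$ instead of $\omega$.

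Long products of these matrices are controlled by $\zeta=b/(g\sin\Theta)$. If $|\zeta|<1$, direct multiplication shows that $A=Ve^{-i\varphi\sigma_3}V^{-1}$, where
\begin{gather}
\cos\varphi=g\cos\Theta,\quad \sin\varphi=g\sin\Theta\sqrt{1-|\zeta|^2}, \label{angle}\\
V=1+\frac{1}{1+\sqrt{1-|\zeta|^2}}\begin{pmatrix}0&-i\bar\zeta\\ i\zeta&0\end{pmatrix}.\nonumber
\end{gather}
Suppose that $|\zeta|$ stays below a fixed constant smaller than one on an interval $J$. Then $V_l=1+O(|\zeta_l|)$ and $V_{l+1}^{-1}V_l=1+O(|\zeta_{l+1}-\zeta_l|)$. Since the rotations are unitary,
\begin{gather}
\Big\|\prod_{a_l\in J}A_l-e^{-i\sigma_3\sum\varphi_l}\Big\|\le e^{C\mathcal V}-1, \label{rotation}\\
\mathcal V=\sup_J|\zeta|+\int_J|\partial_a\zeta|\,da.\nonumber
\end{gather}
In particular, these cycles add at most $C\mathcal V$ to $r_k$, however numerous they are.

\section{The Weak Coupling Spectrum}

In this section $\epsilon$ and $\gamma$ are both small, and
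\[
\Lambda=\epsilon^2/\gamma .
\]
At first no relation between them is assumed, and the constants depend only on $a_0$, $\omega_p$ and $k_c$.

Low frequencies do not resonate. Both $b$ and $g\sin\Theta$ vanish at $\omega=0$. By (\ref{psi}) their ratio extends analytically to that point, with the value $\zeta=i\eta\bar y/(2+\eta\bar y)$, where $\bar y$ is the time average of $y$ over the cycle. Its modulus is at most $a_0/(2-a_0)<1$. Since $\zeta$ vanishes for $\eta=0$, there is an $\omega_1>0$ such that $\mathcal V\le C\eta$ on $[0,a_0]$ for all $\omega\le\omega_1$. For these modes $r_k\le C\eta$.

Let now $\omega\ge\omega_1$. Then
\begin{equation}
b=\epsilon aB,\qquad \partial_a\Theta=\omega T'(a)+O(\epsilon a+\gamma), \label{smooth}
\end{equation}
with $B$ analytic. The first relation holds because $b=0$ both for $\epsilon=0$ and for $a=0$. For the second, set $\gamma=0$. The difference $\partial_a\Theta-\omega T'$ vanishes at $\epsilon=0$, where $\Theta=\omega T$. It also vanishes at $a=0$, because $T'(0)=0$ and the first-order phase shift is proportional to $\int_0^{2\pi}\cos t\,dt=0$.

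Put $\delta=L(\epsilon+\sqrt\gamma)$, with $L$ a large constant. By (\ref{smooth}),
\begin{equation}
ca\le\partial_a\Theta\le Ca\qquad{\rm for}\ a\ge\delta . \label{twist}
\end{equation}
Let $\xi(a)$ be the distance from $\Theta(a)$ to the nearest multiple of $\pi$. An amplitude will be called resonant if $a\le\delta$ or $\xi(a)\le\delta a$.

If $a'>a>\delta$ are resonant with the same multiple of $\pi$, then (\ref{twist}) gives $c(a'^2-a^2)\le\delta(a+a')$, that is, $a'-a\le C\delta$. The resonant amplitudes are thus covered by a bounded number of intervals of length at most $C\delta$. By (\ref{count}) and (\ref{smooth}), the cycles in these intervals add to $r_k$ at most
\[
C\epsilon(1+\delta/\gamma)\le CL(\sqrt\Lambda+\Lambda).
\]

The remaining amplitudes split into a bounded number of intervals on which $\xi$ is monotonic. On each of them let $a_*$ be the end where $\xi$ is smallest. The inequality $\xi>\delta a$ and (\ref{twist}) give $\xi\ge ca(\delta+|a-a_*|)$. Hence $|\zeta|\le C\epsilon/\delta$, which is below $1/2$ for large $L$, and
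\begin{align*}
|\partial_a\zeta|&\le C\epsilon\left(\frac1\xi+\frac{a^2}{\xi^2}\right)
\le C\epsilon\left(\frac1{a^2}+\frac{a^2}{\xi^2}\right)\\
&\le C\epsilon\left(\frac1{a^2}+\frac1{(\delta+|a-a_*|)^2}\right).
\end{align*}
Integration over $a\ge\delta$ yields
\begin{equation}
\mathcal V\le C\epsilon/\delta\le C\sqrt\Lambda/L . \label{variation}
\end{equation}

Fixing $L$ and adding the contributions, one finds that \emph{for all sufficiently small $\epsilon$ and $\gamma$, and all $k\le k_c$,}
\begin{equation}
n_k\le\sinh^2\!\left[C\left(\eta+\sqrt\Lambda+\Lambda\right)\right]. \label{uniform}
\end{equation}

To obtain the spectrum, let $\gamma\to0$ with $\Lambda>0$ fixed, and regard $n_k$ as a function $n(\omega)$. Fix $\omega>0$ such that neither $2\omega$ nor $\omega T(a_0)/\pi$ is an integer. Constants may now depend on $\omega$ and $\Lambda$. The mode meets the band $j$ at the amplitude $\hat a_j$ defined by
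\begin{equation}
T(\hat a_j)=\frac{j\pi}{\omega},\qquad 2\omega<j<\frac{\omega T(a_0)}{\pi}. \label{resonance}
\end{equation}

Let $l_j$ be the cycle at which $\Theta$ crosses $j\pi$, and put $s=\sqrt\gamma\,(l-l_j)$. The cycles with $|s|\le L$ form the window $j$. Outside the windows $\xi\ge cL\sqrt\gamma$, and $\xi\ge c$ near $a=0$. The estimate (\ref{variation}) therefore applies there with $\delta=cL\sqrt\gamma$, while $[0,\delta]$ adds only $O(\epsilon)$ to $\mathcal V$. By (\ref{rotation}), each stretch outside the windows is a rotation up to an error $O(1/L)$.

Inside a window, (\ref{map}) and (\ref{smooth}) give
\[
\Theta=j\pi-\sqrt\gamma\,vs+o(\sqrt\gamma),\qquad v=\frac{4\omega\,T'I}{a}\bigg|_{\hat a_j}.
\]
Moreover $(-1)^jb=\sqrt\gamma\,G+o(\sqrt\gamma)$, with $G$ constant. First-order perturbation theory in (\ref{psi}), together with (\ref{fourier}), gives
\[
|G|=\frac{\sqrt\Lambda}{2\omega}\left|\int_0^Ty\,e^{-2i\omega t}dt\right|=\frac{4\pi\sqrt\Lambda}{\sinh[\omega\tilde T(\hat a_j)]}.
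\]
Up to a uniform error $o(\sqrt\gamma)$, the matrices $(-1)^jA_l$ are then Euler steps of length $\sqrt\gamma$ for the equation
\begin{equation}
\frac{d\psi}{ds}=\begin{pmatrix}ivs&\bar G\\ G&-ivs\end{pmatrix}\psi . \label{weber}
\end{equation}
Their product converges to its propagator over $[-L,L]$.

Equation (\ref{weber}) is the bosonic Landau-Zener problem, whose solution is known \cite{zener}. Eliminating $\psi_2$ gives Weber's equation. The solution with $\psi_2\to0$ as $s\to-\infty$ is
\[
\psi_1=D_{-i\lambda}\big(\sqrt{2v}\,e^{3\pi i/4}s\big),\qquad\lambda=|G|^2/2v .
\]
Its modulus tends to $e^{-\pi\lambda/4}$ at $s=-\infty$ and to $e^{3\pi\lambda/4}$ at $s=+\infty$ (Sec.~12.9 of \cite{dlmf}). So the window propagators stay bounded as $L\to\infty$. Acting alone on the vacuum, the window $j$ produces in this limit $e^{2\pi\lambda}-1=e^{\Lambda F_j}-1$ photons, where
\begin{equation}
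F_j(\omega)=\frac{4\pi^3a}{\omega\,I(a)\,T'(a)\sinh^2[\omega\tilde T(a)]}\bigg|_{a=\hat a_j}. \label{F}
\end{equation}

The windows must now be combined. The angle $\Psi_j=\sum\varphi_l$ accumulated between the windows $j+1$ and $j$ has no limit, and $n(\omega)$ oscillates rapidly. Replace $\omega$ by $\omega+\gamma x$, with $0\le x\le X$, keeping the same windows. Each $A_l$ changes by $O(\gamma)$, which affects neither (\ref{weber}) nor the estimate of $\mathcal V$. From (\ref{angle}),
\[
\partial_\omega\varphi=\frac{\partial_\omega\Theta+O(\epsilon|\zeta|)}{\sqrt{1-|\zeta|^2}}.
\]
This is bounded outside the windows, and it tends to $T(a)$ uniformly away from the $\hat a_j$. By (\ref{riemann}),
\[
\Psi_j(x)=\Psi_j(0)+x\tau_j+o(1),\qquad \tau_j=\ln\frac{I(\hat a_{j+1})}{I(\hat a_j)}.
\]
The first and last rotations do not change the occupation number. Therefore
\[
n(\omega+\gamma x)=\mathcal P_L\big(\{\Psi_j(0)+x\tau_j\}\big)+O(1/L)+o(1).
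\]
Here $\mathcal P_L$ is the squared modulus of the off-diagonal entry of the alternating product of window propagators and rotations. It is a trigonometric polynomial with coefficients independent of $\gamma$.

The $\tau_j$ are rationally independent, except for countably many $\omega$. Indeed, a nontrivial integer relation among them can be written as a finite sum $\sum_{j\ge j_0}m_j\ln I(\hat a_j)=0$, with $m_{j_0}\neq0$. The function $T$ maps $(0,1)$ onto $(2\pi,\infty)$ with an analytic inverse, so this sum is analytic in $\omega$ on $(0,j_0/2)$. As $\omega\to j_0/2$ its first term diverges, because $\hat a_{j_0}\to0$, while the others remain finite. Its zeros are consequently isolated.

For all other $\omega$, the mean of $\mathcal P_L$ over $0\le x\le X$ tends, as $X\to\infty$, to its mean over independent uniform angles. The convergence is uniform in the $\Psi_j(0)$.

That mean follows from Landauer's composition rule \cite{landauer}. Let two propagators with occupation numbers $n'$ and $n''$ be separated by a rotation $\Psi$. The off-diagonal entry of their product has two terms, proportional to $e^{\pm i\Psi}$, with squared moduli $n'(1+n'')$ and $n''(1+n')$. The mean of $1+2n$ is thus $(1+2n')(1+2n'')$. Applying this to each window in turn and letting $L\to\infty$ gives
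\begin{equation}
\boxed{\;N(\omega)=\frac12\prod_j\left(2e^{\Lambda F_j(\omega)}-1\right)-\frac12\;} \label{spectrum}
\end{equation}
where $j$ runs over the integers in (\ref{resonance}), and an empty product equals one.

It has been shown that, for almost every $\omega$,
\[
\lim_{X\to\infty}\limsup_{\gamma\to0}\left|\frac1X\int_0^Xn(\omega+\gamma x)\,dx-N(\omega)\right|=0 .
\]
By (\ref{uniform}) $n$ is bounded. A shift of order $\gamma$ changes an integrable weight by $o(1)$ in the $L^1$ norm, so $n$ may be replaced by its local mean in any integral over momenta. Dominated convergence then gives the final result. \emph{For $\gamma\to0$ with $\Lambda$ fixed, and any continuous function $h$,}
\begin{equation}
\int_0^{k_c}\!h(k)\,n_k\,dk\to\int_0^{k_c}\!h(k)\,N\Big(\sqrt{k^2+\omega_p^2}\Big)\,dk . \label{limit}
\end{equation}
In particular $\rho_{\rm ph}$ tends to (\ref{rho}) with $N$ in place of $n_k$. Where only one band is crossed no average is needed, and $n(\omega)\to e^{\Lambda F_j}-1$ pointwise.

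The spectrum (\ref{spectrum}) is not thermal. It vanishes for $\omega<\pi/T(a_0)$ and has sharp edges. For small $a$ one has $I\simeq\pi a^2/4$, $T'\simeq3\pi a/4$ and $\sinh(\pi\tilde T/T)\simeq4/a$, so $F_1\to8\pi/3$ as $\omega\to1/2$ from below. If $T(a_0)<4\pi$, the first band is separated from the others, and at its upper edge the spectrum drops to zero from the value
\begin{equation}
N=\exp\left(\frac{8\pi}{3}\frac{\epsilon^2}{\gamma}\right)-1, \label{edge}
\end{equation}
which does not depend on the initial amplitude. This also shows that neither $\sqrt\Lambda$ nor $\Lambda$ can be dropped from (\ref{uniform}).

For comparison, the fixed-frequency approximation of \cite{garcia}, applied at weak coupling, takes $y=-a_0e^{-\gamma t/2}\cos t$. The Mathieu exponent at the center of the first band is then $\epsilon a/2$, which leads to $\ln n_k\simeq2\epsilon a_0/\gamma$. In the range $\epsilon^2\ll\gamma\ll\epsilon$ this predicts exponentially many photons per mode. By (\ref{uniform}), the true occupation numbers in the band tend to zero there.

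\section{Arbitrary Coupling}

Let now $\epsilon>0$ be fixed and $\gamma\to0$. Let $P(a)$ be the propagator of $(\chi,\dot\chi)$ over one period of the undamped motion (\ref{dn}), and let $e^{\mu T}$ be its spectral radius. As in the usual adiabatic treatment \cite{koutvitsky}, the expected exponent is
\begin{equation}
S(k)=2\int_0^{a_0}\mu(k,a)\,d\ln I(a). \label{S}
\end{equation}
Since $\mu\le Ca$, this integral is finite and continuous in $k$. However, a mode may enter a band in its decaying direction and lose what it gained before, so the estimate needs a proof. The one below uses subharmonicity, an idea borrowed from the theory of Lyapunov exponents \cite{craig}.

Let $z=k^2$ be complex and fix a small $a_*>0$. Let $U(z)$ be the propagator over the damped cycles with $a_l>a_*$. Each of its factors is $P(a_l)+O(\gamma)$. Define
\[
u_\gamma(z)=\gamma\ln\|U(z)\|,\qquad u(z)=\int_{a_*}^{a_0}\mu\,d\ln I .
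\]
The function $u_\gamma$ is subharmonic and $u$ is continuous.

The triangular form of $P$ gives $\|P^m\|\le Cm\,e^{m\mu T}$. Grouping the cycles in blocks of $m$ and using (\ref{riemann}), one finds $u_\gamma\le u+C\ln(Cm)/m+o(1)$. Since $m$ is arbitrary, $u_\gamma\le u+o(1)$ uniformly on compact sets.

For ${\rm Im}\,z>0$ the matrix $P$ has no eigenvalue of modulus one, for otherwise $z$ would be an eigenvalue of a self-adjoint boundary problem. So $u$ is harmonic there. At such a point, in the eigenbases of the $P(a_l)$, each factor of $U$ is diagonal up to $O(\gamma)$. It preserves the cone of vectors whose expanding component is the larger one, and it multiplies the modulus of that component by $e^{\mu T}(1+O(\gamma))$. Hence $u_\gamma(z)\to u(z)$.

Take the upper half-disk with diameter $[0,k_c^2]$, and the harmonic measure of an interior point $z_0$. The boundary mean of $u-u_\gamma$ is at most $u(z_0)-u_\gamma(z_0)=o(1)$, while $u-u_\gamma\ge-o(1)$ everywhere. Therefore $u_\gamma\to u$ in measure on the diameter.

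By (\ref{count}), the cycles with $a_l\le a_*$ change $\gamma r_k$ by at most $Ca_*+o(1)$. Letting $a_*\to0$, one concludes that $2\gamma r_k\le S+o(1)$ uniformly and that $2\gamma r_k\to S$ in measure. Inserting this in (\ref{rho}),
\begin{equation}
\lim_{\gamma\to0}\gamma\ln(1+\rho_{\rm ph})=\max_{k\le k_c}S(k). \label{exponent}
\end{equation}

It remains to decide when this exponent is positive. With (\ref{dn}), the mode equation is a Lam\'e equation of index $\nu>0$, where
\[
\nu(\nu+1)=4\epsilon=2e^2/\rho .
\]
It is classical that only integer indices give finitely many bands \cite{magnus}. A quantitative version follows from the commutator trace formula, recently applied on rectangular tori by Chen and Zhang \cite{chen}.

Let $\tilde P$ be the propagator from $0$ to $i\tilde T$. Since $f^2$ is even and is real on both axes,
\[
P=\begin{pmatrix}\Delta&p\\ q&\Delta\end{pmatrix},\qquad
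\tilde P=\begin{pmatrix}\tilde\Delta&i\tilde p\\ -i\tilde q&\tilde\Delta\end{pmatrix}.
\]
The six parameters are real, with $pq=\Delta^2-1$ and $\tilde p\tilde q=\tilde\Delta^2-1$.

On the axis $t=is$ the equation reads $d^2\chi/ds^2=(\omega_0^2+\epsilon f^2)\chi$, where $\omega_0^2=k^2+\omega_p^2$. There $f^2$ equals $(1-a)\,{\rm cd}^2$ of a real argument and the complementary modulus, so it is nonnegative. Consequently $\tilde p>0$, $\tilde q>0$ and $\tilde\Delta\ge\cosh\omega_0\tilde T$.

The period rectangle contains one pole of $f^2$, at its center $t_*$, where $f^2\simeq-4/(t-t_*)^2$. The local exponents are $-\nu$ and $\nu+1$. The propagator $\tilde P^{-1}P^{-1}\tilde PP$ around the rectangle thus has trace $2\cos2\pi\nu$. This means $\det(\tilde PP-P\tilde P)=2-2\cos2\pi\nu$, or
\begin{equation}
(p\tilde q+q\tilde p)^2=4\sin^2\pi\nu . \label{trace}
\end{equation}
The left side is at least $4pq\,\tilde p\tilde q$. In a band $pq=\sinh^2\mu T$, so $\sinh\mu T\,\sinh\omega_0\tilde T\le|\sin\pi\nu|$. With (\ref{action}), for $\omega_0>0$,
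\begin{equation}
S(k)\le\frac{2|\sin\pi\nu|}{\pi}\int_0^{a_0}\frac{da}{a\sinh[\omega_0\tilde T(a)]}. \label{Sbound}
\end{equation}

Suppose that $\nu$ is not an integer, and that the cutoff is large enough for the range of $\omega$ to be longer than $1/2$. At $a=0$ the function $p=\sin(2\pi\omega)/\omega$ has a simple zero inside this range, and the zero persists for small $a>0$. By (\ref{trace}), $q\ne0$ there, so $\Delta^2-1=pq$ changes sign. Then $\mu>0$ on an open set, and $\max S>0$.

Suppose instead that $\nu$ is an integer. Then (\ref{trace}) gives $q=-w^2p$, with $w^2=\tilde q/\tilde p>0$, so $P$ is a rotation in the variables $(w\chi,\dot\chi)$. Near $a=0$ the zeros of $p$ in $\omega$ are simple and $q$ vanishes on them. None of them is at the endpoint $\omega=\sqrt\epsilon$, since $\nu(\nu+1)$ is not a square. Hence $w^2=-q/p$ extends smoothly to $a=0$, where $w=\omega$.

Redefine $\psi$ at the start of each cycle with $w(a_l)$ in place of $\omega$. The off-diagonal entry of the damped propagator is then smooth, and it vanishes both for $\gamma=0$ and for $a=0$. It is therefore $O(\gamma a_l)$, and by (\ref{count}) its sum over all cycles is bounded.

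One arrives at the following alternative, for a cutoff as above. \emph{If $e^2/\rho=1,3,6,10,\dots$, all occupation numbers remain bounded as $\gamma\to0$. For every other coupling $\rho_{\rm ph}$ grows exponentially in $1/\gamma$, with the exponent (\ref{exponent}).}

\section{Final Remarks}

The drift of the oscillation frequency makes the resonance much less efficient than a Mathieu analysis suggests. As an illustration, take the sigma model value $2\rho\simeq(7.7)^2$ used for the pion field in \cite{maia}, and $e^2=4\pi/137$. Then $\epsilon\simeq1.5\times10^{-3}$, and the exponent in (\ref{edge}) reaches one only for $\gamma\simeq2\times10^{-5}$. This requires thousands of oscillations, whereas the field in \cite{campos} settles after a few.

For such strong damping the bound (\ref{explicit}), which involves no limit, is the relevant result. With the same coupling and any $\gamma\ge0.1$, it gives $n_k<0.015$ for all $\omega\ge1/4$ and every $a_0$. With these parameters the production is far from explosive. The electron plasma reduces it further at any coupling: by (\ref{periods}) and (\ref{Sbound}), the exponent $S$ is itself $O(e^{-\sqrt2\pi\omega_p/M})$ for $\omega_p\gg M$.

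All the results concern transverse photons and a homogeneous order parameter confined to one well, without back reaction or photon absorption. They describe the star only while $\rho_{\rm ph}$ is small compared with the initial energy density $a_0^2M^2\phi_0^2/8$ and the condensate stays homogeneous. Longitudinal modes and the growth of spatial fluctuations of the condensate, which may matter at weak friction, have not been treated.

\end{document}
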